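\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\glN}{\mathfrak{gl}_N}
\newcommand{\KhR}{\mathrm{KhR}_N}
\newcommand{\Sk}{\mathcal{S}^N_0}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
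\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Functoriality of Khovanov--Rozansky homology beyond the product cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Khovanov--Rozansky $\glN$ link homology is functorial for link
cobordisms in $(S^3\times I)\# X$, where $X$ is any double of a 4-dimensional
2-handlebody with $b_2(X)=0$. This holds for every $N$, also equivariantly, over
any ring in which the order of the torsion of $H_1(X)$ is invertible.

The main step is a comparison theorem: in a Kirby diagram whose attaching circles
are independent in homology, Rozansky's projector and its dual give the same
homology.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh} and its $\glN$ generalizations \cite{KR} owe their
4-dimensional applications, beginning with Rasmussen's \cite{Ra}, to the maps they
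attach to link cobordisms. For surfaces in $\mathbb{R}^3\times I$ these maps were
shown to be well defined by Jacobsson \cite{Ja}, Bar-Natan \cite{BN},
Clark--Morrison--Walker \cite{CMW} and Blanchet \cite{Bl} when $N=2$, and by
Ehrig--Tubbenhauer--Wedrich \cite{ETW} in general. Morrison--Walker--Wedrich
\cite[Theorems 1.1 and 4.9]{MWW} proved the sweep-around property, which extends
functoriality to $S^3\times I$, and used it to define the skein lasagna modules
$\Sk$.

A surface in a more general cobordism $W$ from $S^3$ to $S^3$ determines only an
element of a skein lasagna module, and there is no general way back from there to
link homology. For $N=2$ and $W=(S^3\times I)\#(S^2\times S^2)$ the module is zero
\cite{SZ,ReW}. In this article we construct cobordism maps for a large family of
such $W$, with many different fundamental groups.

\subsection*{Link cobordisms in doubles}
A \emph{2-handlebody} is a compact oriented 4-manifold built from one 0-handle and
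some 1- and 2-handles. By a \emph{double} we mean the double of a 2-handlebody.
Every finite group presentation whose relators have linearly independent exponent
sums gives doubles with $b_2=0$. Examples are the spins of all rational homology
3-spheres, and the homotopy 4-spheres that come from balanced presentations of the
trivial group.

As coefficients we allow any commutative ring $R'$ together with a monic polynomial
$p\in R'[T]$ of degree $N\geq 2$. The choice $p=T^N$ gives the ordinary theory, and
the generic polynomial gives the equivariant one. Links and cobordisms are framed
and oriented.

\begin{thm}\label{thm:main}
Let $X$ be a double with $b_2(X)=0$, and suppose that the order $d$ of the torsion
subgroup of $H_1(X)$ is invertible in $R'$. Then one can assign to every link
cobordism $\Sigma\subset W=(S^3\times I)\# X$ from $L_0$ to $L_1$ an $R'$-linear
map
\[\KhR(\Sigma)\colon \KhR(L_0)\to\KhR(L_1)\]
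with the following properties.
\begin{enumerate}
\item It depends only on the isotopy class of $\Sigma$ rel boundary.
\item It is compatible with stacking cobordisms in $S^3\times I$ on either end of
$W$, and it is the usual map when $\Sigma$ misses the summand $X$.
\item For graded coefficients it has bidegree $(0,(1-N)\chi(\Sigma))$.
\item If $R'=\C$ and $p$ has distinct roots, every connected cobordism between
knots induces an isomorphism.
\end{enumerate}
The maps are compatible with change of coefficients.
\end{thm}

The case $X=S^4$ is the functoriality theorem of \cite{MWW}, which we use in the
proof. Among doubles, the hypothesis on $b_2$ is optimal.

\begin{prop}\label{prop:sharp}
Let $X$ be a double with $b_2(X)>0$, and take $R'=\C[h]$ and $p=T^N-h^N$. No
assignment of maps to cobordisms in $W$ has both property (3) and, at $h=1$,
property (4).
\end{prop}

\subsection*{The skein invariant}
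Write $X^\circ$ for $X$ minus an open ball. What we prove is that lasagna fillings
of $X^\circ$ can be evaluated in the homology of their boundary link, like fillings
of $B^4$. This has the following consequence for arbitrary 4-manifolds.

\begin{thm}\label{thm:skein}
Let $X$ and $R'$ be as in Theorem~\ref{thm:main}. For every oriented 4-manifold $M$
and link $L\subset\partial M$, the natural map $\Sk(M;L)\to\Sk(M\# X;L)$ has a left
inverse, which commutes with gluing further fillings to $\partial M$.
\end{thm}

In particular, the maps of Theorem~\ref{thm:main} can be composed. If
$W=W_1\cup W_2$, then removing one summand after the other shows that
$\KhR(\Sigma_2)\circ\KhR(\Sigma_1)$ depends only on the isotopy class of
$\Sigma_1\cup\Sigma_2$.

\subsection*{Genus bounds}
Let $s_N$ be the concordance invariant of Lobb and Wu \cite{Lo1,Lo2,Wu1},
normalized so that $|s_N|\leq 2(N-1)g_4$.

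\begin{cor}\label{cor:genus}
Let $X$ be a double with $b_2(X)=0$. If two knots cobound a connected oriented
surface of genus $g$ in $(S^3\times I)\# X$, then
$|s_N(K_1)-s_N(K_0)|\leq 2(N-1)g$ for every $N$.
\end{cor}

Levine \cite[Theorem 1.1 and Remark 1.2]{Le}, refining a construction of Kawauchi,
showed that every strongly negative amphichiral knot $K$ is slice in the double of
a disk bundle over $\mathbb{RP}^2$. Hence every satellite of $K$ has the same
invariants $s_N$ as the corresponding satellite of the unknot. Whether Rasmussen's
invariant and its generalizations vanish on all rationally slice knots is an open
question \cite{Le,Br}.

\subsection*{Relations to other work}
The closest earlier results concern $N=2$. Ren--Willis \cite{ReW} define maps for
cobordisms in $\#^k\mathbb{CP}^2$, over a field and up to sign.
Ren--Sullivan--Wedrich--Willis--Zhang \cite{RSWWZ} prove functoriality over $\Q$
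for the homology of Rozansky \cite{Ro} and Willis \cite{Wi} in complements of
1-handlebodies in 1-handlebodies, and deduce invariance under Gluck twists.

We take from \cite{Ro,Wi,RSWWZ} the idea of representing a 1-handle by a
projector, which we construct as in Hogancamp \cite{Ho}. That a $0$-framed meridian
behaves like the dual projector was discovered by Sullivan--Zhang \cite{SZ}. The
formalism relating the two projectors is that of torsion and complete modules
\cite{DG}. The deformation and the crossing change maps in \S\ref{sec:belt} are
those of link splitting, due to Batson--Seed \cite{BS}, Cautis--Kamnitzer
\cite{CK}, Gorsky--Hogancamp \cite{GH} and Hogancamp--Rose--Wedrich \cite{HRW}.
The new ingredients are the monodromy series of \S\ref{sec:belt} and the comparison
theorem of \S\ref{sec:comparison}. The role of $d$ has a parallel in Floer theory,
where the double of a ribbon rational homology cobordism acts by the order of a
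first homology group \cite{DLVW}.

\subsection*{What remains open}
One would like Theorem~\ref{thm:main} for every closed oriented $X$ with
$b_2(X)=0$. We do not prove this: our argument uses the sphere of square zero that
is dual to each 2-handle of the handlebody. Also, the maps are built from a Kirby
diagram of $X$, and we do not prove that they are independent of the diagram.

\section{Technology}\label{sec:tech}

\subsection{Webs and foams}
Put $\kk=\Z[1/d]$ and $R=\kk[E_1,\dots,E_N]$, and let
$p(T)=T^N-E_1T^{N-1}+\dots\pm E_N$. The rings $R'$ in Theorem~\ref{thm:main} are
exactly the commutative $R$-algebras. We work over $R$ and change coefficients at
the end. Let $A=R[x]/(p(x))$ be the Frobenius algebra of the unknot, with counit
$\varepsilon$ and comultiplication $\Delta$. Let $\K$ be an algebraic closure of
the fraction field of $R$.

A \emph{sequence} is a finite list of points, each oriented upward or downward and
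colored by one of $1,\dots,N$. It is \emph{balanced} if its upward and downward
colors have the same sum. Let $\Foam(s,s')$ be the $q$-graded $R$-linear category
of webs from $s$ to $s'$ and equivariant $\glN$-foams, and let $\Kb(s,s')$ be its
bounded homotopy category. In a composite $MM'$ the factor $M$ is on top, and
$\one$ is the identity web. We identify diagrams with their complexes and suppress
$q$-shifts. The word \emph{degree} on its own means cohomological degree.

We use the following facts from \cite{Wu2,QR,RoWe,RoWa,ETW,MWW}.

\begin{enumerate}
\item[(F1)] Foam spaces are free of finite rank over $R$, and are multiplicative
under disjoint union of closed webs. The reflection $\ol w$ of a web $w$ is a left
and right adjoint of $w$.

\item[(F2)] A crossing of a $1$-colored with an $a$-colored strand has two
resolutions $Y_\pm$, whose middle edges have colors $a\pm1$. The positive crossing
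is $Y_+\xrightarrow{u}Y_-$ with $Y_+$ in degree $-a$. The negative crossing is
$Y_-\xrightarrow{v}Y_+$ with $Y_+$ in degree $a$. For a suitable sign of $v$, both
$uv$ and $vu$ equal $x_{\rm in}-x_{\rm out}$, the difference of the dots on the
incoming and outgoing $1$-colored edges. Let $Q(T)$ be the monic factor of $p(T)$
whose roots are the variables of the incoming $a$-colored edge. Then
$Q(x_{\rm out})=0$ on $Y_-$ and $(p/Q)(x_{\rm in})=0$ on $Y_+$.

\item[(F3)] The complex of a knotted web is invariant, up to homotopy equivalence,
under Reidemeister II and III moves and under passing a strand over or under a
vertex. Curls and twists at a vertex produce overall shifts. On an $a$-colored
edge, a digon with colors $(1,a-1)$ is a sum of $a$ copies of the edge, and a digon
with colors $(1,a+1)$ is a sum of $N-a$ copies.

\item[(F4)] Complexes of colored tangles are functorial under tangle cobordisms
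\cite{ETW}. Morphisms between $1$-colored tangles are the classes in the homology
of the link obtained by gluing them, and composition corresponds to gluing lasagna
fillings of 4-balls \cite[Theorem 5.2 and Remark 6.2]{MWW}. In particular, the map
that passes a strand over or under a $1$-colored tangle is natural for \emph{all}
morphisms between such tangles \cite[\S6.3]{MWW}.

\item[(F5)] Suppose that $R'=\C$ and $p$ has distinct roots, and let
$\mathsf e\in A\otimes_R\C$ be a primitive idempotent. The summand of $\KhR(L)$
cut out by $\mathsf e$ on every component is a line, and every cobordism decorated
by $\mathsf e$ on each component induces an isomorphism between these lines. The
homology of a knot is the sum of its $N$ lines. See also \cite{Lo1,Wu1}.
\end{enumerate}

Call a colored tangle \emph{simple} if it arises from disjoint arcs by braiding the
endpoints. Its endomorphism complex computes the homology of an unlink. So this
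complex has cohomology only in degree zero, where it is non-negatively $q$-graded
and equal to $\kk$ in $q$-degree zero. We use this in the manner of \cite{BN,ETW}.

\subsection{Handle formulas}
Let $X_1$ be a 4-dimensional 1-handlebody and let $D$ be a dotted circle diagram of
a link $L\subset\partial X_1$. Write $t_i$ for the sequence of strands through the
$i$-th dotted circle. Given complexes $M_i$ of webs from $t_i$ to $t_i$, let $D(M)$
be the complex obtained by erasing the dotted circles and inserting the $M_i$ in
their place.

\begin{prop}[{\cite{MN}, \cite[Theorems 1.1--1.3 and 3.2]{MWW2}}]\label{prop:handles}
\hfill
\begin{enumerate}
\item $\Sk(X_1;L)$ is the quotient of $\bigoplus_\delta\KhR(D(\delta\ol\delta))$,
summed over tuples of tangles $\delta_i\colon\emptyset\to t_i$, by the following
relations. For a morphism $f\colon\delta\to\delta'$, the images of a class in
$\KhR(D(\delta\ol{\delta'}))$ under $f$ and under its mate
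$\ol{\delta'}\to\ol\delta$ are equal.
\item After attaching 2-handles, the skein module is the quotient of the sum of the
modules $\Sk(X_1;L\cup K')$, over all oriented cables $K'$ of the attaching link,
by the following relations. Braiding the strands of a cable acts as the identity.
Creating two strands by an annulus decorated by $\alpha\in A$ acts as
$\varepsilon(\alpha)$.
\item Attaching a 3-handle imposes the relation that adding its attaching sphere,
decorated by $\alpha$, acts as $\varepsilon(\alpha)$.
\end{enumerate}
\end{prop}

These results are stated in \cite{MWW2} for $p=T^N$, and (1) for a field. We need
only that the listed generators and relations suffice, and the proof of this does
not depend on the coefficients. Indeed, the skein relation can be confined to a
fixed ball \cite[Lemma 2.1]{MWW2}, and a filling can be made transverse to all
cocores. During a generic isotopy, the intersection with the cocore of a 1-handle
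changes by tangle cobordisms and passages of input balls. The intersection with the
cocore of a 2-handle changes by braiding and by births and deaths of pairs of
points. The surface crosses the cocore of a 3-handle finitely often. Neck cutting
puts the last two kinds of event into the stated form.

\subsection{Split webs}
Let $\Der(s,s')$ be the derived category of dg modules over $\Foam(s,s')$. Its
objects are represented by possibly infinite complexes of webs, and it is compactly
generated by $\Kb(s,s')$. Assume that $s$ and $s'$ are balanced.

A \emph{split web} is a composite $w'\ol w$, with $w\colon\emptyset\to s$ and
$w'\colon\emptyset\to s'$. A \emph{split complex} is an object of the localizing
subcategory they generate. By (F1), restricting $M\in\Der(s,s')$ to the full
subcategory of split webs gives a dg bimodule
\[\ul M(w',w)=\Hom(w',Mw)\]
over $\Foam(\emptyset,s')$ and $\Foam(\emptyset,s)$. Restriction takes composition
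to derived tensor product, because $Mw$ is again a web from $\emptyset$ when $M$ is
a web. Like any restriction to a full subcategory, it has fully faithful left and
right adjoints. Applying them to $\ul M$ gives natural maps
\[\Gamma M\to M\to\Lambda M,\]
which become isomorphisms after restriction. Both $\Gamma M$ and $\Lambda M$, and
the map between them, depend functorially on $\ul M$ alone. The commutative ring
\[\HH(s')=\bigoplus_k\Ext^{2k}(\ul\one,\ul\one)\]
acts on $\ul M=\ul\one\otimes\ul M$ and commutes with all morphisms of bimodules.
It therefore acts on $\Gamma M$ and $\Lambda M$. For $N=2$, the objects
$P=\Gamma\one$ and $\Lambda\one$ are Rozansky's projector and its dual.

\begin{lem}\label{lem:formal}
\hfill
\begin{enumerate}
\item $P$ is a complex of split webs in degrees $\leq0$, with
$\bigoplus_w w\ol w$ in degree zero. There are natural isomorphisms
$PM\cong\Gamma M\cong MP$ over $M$. A morphism from a split complex to $M$ lifts
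uniquely to $\Gamma M$.
\item $\Gamma$ and $\Lambda$ commute with composition, on either side, with
bounded complexes of webs.
\item If $M$ is a bounded complex and $z$ is a variable of degree $2$, then
$\Lambda(M[z])\cong(\Lambda M)[z]$.
\end{enumerate}
\end{lem}

\begin{proof}
The left adjoint is computed by the bar resolution, which gives the description of
$P$. The complexes $PM$ and $MP$ are split and restrict to $\ul M$, so they are
$\Gamma M$. Explicitly, they are related by the equivalences
$PM\leftarrow PMP\to MP$. The lifting property is the adjunction.

Composition with a bounded complex preserves split complexes and objects with zero
restriction. The same holds for its adjoints, so it also preserves the right
orthogonal of the objects with zero restriction. This proves (2).

The sum $M[z]$ is finite in each degree, so it is also a product, and $\Lambda$
preserves products. The value of $\Lambda M$ on a web $w$ is
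$\mathrm{RHom}(\ul w,\ul M)$, which is bounded below. Hence the resulting product
is again a sum.
\end{proof}

All of this applies equally to a tuple $s=(s_1,\dots,s_n)$ of balanced sequences,
with $\bigotimes_j\Foam(s_j,s'_j)$ in place of $\Foam(s,s')$. We use the same
notation in that case.

\subsection{Passing a strand over a web}
In this subsection all sequences are $1$-colored. For $M\in\Der(s,s')$ let
$M^\flat$ and $M^\sharp$ be obtained by letting an extra $1$-colored strand cross
in front of the lower, respectively upper, ends of $M$. The same discussion applies
to a strand crossing behind.

A web is \emph{thin} if it is composed of cups, caps and webs $Y_+$ on two
$1$-colored strands. Every web with $1$-colored boundary is a summand of a sum of
thin webs. To see this, split each edge into $1$-colored edges by the digon
relation. Each vertex then becomes the Soergel bimodule of a longest permutation,
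which is a summand of a Bott--Samelson bimodule. We may therefore use thin webs
only.

\begin{lem}\label{lem:pass}
\hfill
\begin{enumerate}
\item Over $\K$, every thin web is a retract of a sum of shifted tangles.
\item There is an isomorphism $\theta\colon(-)^\flat\to(-)^\sharp$ in the derived
category of dg functors, whose value on each tangle is the map induced by the
isotopy.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be the positive crossing, and consider the triangle
$Y_+\to\one\to\sigma\to Y_+[1]$. By (F4) the isotopy maps $\theta_\one$ and
$\theta_\sigma$ commute with $\one\to\sigma$. Complete them to a morphism of
triangles by an equivalence $\theta_{Y_+}$. For a thin web $w$, let $\theta_w$ be
the composite of these maps and of the Reidemeister II maps for cups and caps.

Over $\K$ the dots are diagonalizable, and the two lower dots of $Y_+$ have
different eigenvalues by (F2). So $Y_+$ splits into a summand on which the upper
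dots repeat the lower ones and a summand on which they are exchanged. On the first,
$vu$ is invertible, so $Y_+\to\one$ is split injective. On the second $u=0$, so
$\sigma[-1]\to Y_+$ is split surjective. This proves (1). Since $\theta_{Y_+}$
commutes with the dots, it is the map induced by $\theta_\one\oplus\theta_\sigma$
on this retract. By (F4), the $\theta_w$ are thus natural for all foams over $\K$.

For webs $w,w'$, the complex $\Hom(w^\flat,w'^\sharp)$ belongs to a closed planar
web with a circle in front of it. By (F3) its cohomology is free and concentrated
in degree zero. Freeness shows that the $\theta_w$ are natural over $R$.
Concentration in degree zero shows that they lift uniquely to a derived natural
transformation $\theta$. On a bounded complex of webs, $\theta$ is a chain map
which is triangular with respect to the degree in that complex, with diagonal
entries $\theta_w$. Any two such triangular maps are homotopic, because the
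successive obstructions lie in the negative cohomology of the complexes
$\Hom(w^\flat,w'^\sharp)$.

It remains to represent the isotopy map of a tangle by such a triangular map,
compare \cite[\S3.5]{MWW}. It suffices to do so for $\sigma^{\pm1}$. Here the
tangles are simple, so $\theta$ is a scalar multiple of the Reidemeister III map.
The scalar is $1$, since both maps commute with the non-torsion morphism
$\one\to\sigma$, respectively $\sigma^{-1}\to\one$.
\end{proof}

\section{The monodromy of a belt}\label{sec:belt}

In this section $s$ is a balanced sequence with arbitrary colors. We construct
classes in $\HH(s)$ from a circle around the strands.

\subsection{Deformed belts}
Mark some closed $1$-colored components of a diagram, which cross neither
themselves nor each other. At each crossing $c$ of a marked component let $\xi_c$
be the map of degree $-1$ given by $v$ if $c$ is positive, and by $u$ if $c$ is
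negative. With Koszul signs, the $\xi_c$ anticommute and square to zero. By (F2),
their commutators with the differential $\partial$ are $x_{\rm in}-x_{\rm out}$,
and these cancel along a closed component. Hence
\[\partial+z\sum_c\xi_c\]
is a differential on $C[z]$, where $C$ is the complex of the diagram and $z$ has
degree $2$ and $q$-degree $-2$. Call this complex $C_z$. Dots at different points
of a marked component are homotopic on $C_z$.

\begin{lem}\label{lem:moves}
The equivalence for a Reidemeister II or III move with exactly one marked arc
extends to a $\kk[z]$-linear equivalence of deformed complexes, supported in the
same disk.
\end{lem}

\begin{proof}
On both local complexes the deformed differential squares to $z$ times the
difference of the dots at the ends of the marked arc. This element is central, so
the deformed $\Hom$ spaces are complexes. The tangles are simple, so the undeformed
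$\Hom$ complexes have cohomology only in degree zero. The $z$-adic spectral
sequences therefore degenerate, and reduction modulo $z$ is an isomorphism on
$H^0$. Now lift the equivalence and its inverse.
\end{proof}

The \emph{belt} $B\in\Kb(s,s)$ is the identity together with a $1$-colored circle
around all strands. We draw it as an ellipse. Its lower arc passes in front from
left to right, and its upper arc passes behind from right to left. It crosses
upward strands positively and downward strands negatively. The dot at its right
end makes $B$, and the deformation $B_z$, an $A$-module.

There are two maps between the deformed positive and negative crossings. The map
$\iota$, from negative to positive, is $1$ on $Y_-$ and $z$ on $Y_+$. The map
$\pi$, from positive to negative, is $z$ on $Y_-$ and $1$ on $Y_+$. They commute
with the deformed differentials, have degrees $2-2a$ and $2a$, and satisfy
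$\iota\pi=\pi\iota=z$.

Apply $\iota$ or $\pi$ at each crossing of the upper arc. The circle now lies in
front, and we pull it off to the right by Lemma~\ref{lem:moves}. This defines an
$A[z]$-linear map
\[\Psi\colon B_z\to (A\otimes\one)[z].\]
Since $s$ is balanced, its degree is $2e$, where $e$ is the number of downward
strands. The degree zero map $\psi=z^{-e}\Psi$ is an equivalence after inverting
$z$. For several belts, $\psi$ denotes the product of these maps.

\begin{lem}\label{lem:slide}
The following identities hold up to homotopy after inverting $z$.
\begin{enumerate}
\item Let $\tau$ be a crossing of the bunch $s$ with another bunch of strands.
There is a $\kk[z]$-linear equivalence $f$ which moves the deformed belt from one
side of $\tau$ to the other and satisfies $\psi f=\psi$.
\item Let $s$ be a concatenation of $r$ balanced sequences. Saddles in the gaps
give a $\kk[z]$-linear map $f$ from the deformed belt around $s$ to the $r$
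deformed belts around the pieces. It satisfies $\psi f=\Delta\psi$, where
$\Delta\colon A\to A^{\otimes r}$ is the iterated comultiplication.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lemma~\ref{lem:moves} gives an equivalence $f$. Then $\psi f\psi^{-1}$ is an
automorphism of $(A\otimes\tau)[z^{\pm1}]$ of bidegree $(0,0)$, which commutes with
the dot on the belt. Since $\tau$ is simple, it does not involve $z$ and is a unit
in the $q$-degree zero part of $A\otimes H^0\End(\tau)$. This part is $\kk$, so we
can rescale $f$.

(2) The saddles are away from the crossings, so they commute with the $\xi_c$ and
with the crossing changes. It remains to compare two $\kk[z]$-linear maps of degree
zero from $(A\otimes\one)[z]$ to $(A^{\otimes r}\otimes\one)[z]$. Such maps are
determined by their reductions modulo $z$, and these agree by functoriality.
\end{proof}

\subsection{The monodromy series}
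For $w\colon\emptyset\to s$, the belt in $Bw$ can be slid off below $w$. By (F3),
the bimodule $\ul B$ has cohomology only in degree zero. Consequently
$H^*(\ul{B_z})=H^0(\ul B)[z]$. Inverting $z$ does not change $H^0$, so $\psi$
identifies $H^0(\ul{B_z})$ with $A\otimes\ul\one$. Truncation now gives an
$A$-linear morphism
\[\eta\colon A\otimes\ul\one\cong\tau_{\leq0}\ul{B_z}\to\ul{B_z}\]
in the derived category of bimodules. Its $\kk[z]$-linear extension
$(A\otimes\ul\one)[z]\to\ul{B_z}$ is an isomorphism.

\begin{defn}
The \emph{monodromy series} of $s$ is
\[\mu(z)=\psi\eta=1+\mu_1z^{-1}+\dots+\mu_ez^{-e},\qquad
\mu_k\in A\otimes\Ext^{2k}(\ul\one,\ul\one).\]
Its \emph{polar coefficients} are the coordinates of $\mu_1,\dots,\mu_e$ in the
basis $1,x,\dots,x^{N-1}$ of $A$.
\end{defn}

There are no positive powers of $z$ because negative $\Ext$ groups vanish. The
constant term is $1$ by the choice of $\eta$. The polar coefficients are elements
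of positive degree in $\HH(s)$.

\subsection{The leading pole}
Write $s'\prec s$ if the colors of $s'$ have a smaller sum than those of $s$, or
the same sum and a larger sum of squares. This order is well founded.

\begin{prop}\label{prop:pole}
Suppose that the rightmost strand of $s$ points downward, and that its color $a$ is
minimal among the downward strands. Then there is a morphism $c\colon J\to J'$ of
degree $2e$ between bounded complexes of webs from $s$ to $s$, such that:
\begin{enumerate}
\item the cone of $c$ lies in the thick subcategory generated by webs that factor
through balanced sequences $s'\prec s$;
\item $\ul J\cong\ul\one^{\oplus a}\cong\ul{J'}$, and the entries of the matrix
$\ul c$ are $R$-linear combinations of polar coefficients.
\end{enumerate}
\end{prop}

\begin{proof}
Set $z=0$. Then $\Psi$ becomes a map $\Psi_0\colon B\to A\otimes\one$ with
$\ul{\Psi_0}\,\eta=\mu_e$, and $e\geq1$. The map $\iota$ now factors through $Y_-$.
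Using this factorization at the upper crossing with the rightmost strand, we write
$\Psi_0$ as
\[B\to J\xrightarrow{\;c\;}J'\to A\otimes\one .\]
Here $J$ is $B$ with that crossing replaced by $Y_-$, and $c$ changes the other
crossings of the upper arc.

(1) At $z=0$, the cone of $\iota$ is equivalent to a complex made of two copies of
$Y_+$, and the cone of $\pi$ to one made of two copies of $Y_-$. So the cone of $c$
is an iterated extension of diagrams in which one more crossing of the upper arc is
resolved. The resolution is $Y_+$ if the strand at that crossing points downward,
and $Y_-$ if it points upward. Let $b$ be the color of that strand.

Cut such a diagram along a curve from left to right, as follows. The curve starts
above the belt and enters the ellipse through the middle edge of the new
resolution. It runs inside the ellipse and leaves through the middle edge of $Y_-$
on the rightmost strand. With our orientations, the first middle edge is crossed
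from upper left to lower right and the second from lower left to upper right. Hence
the curve meets no other edge of the belt. The sequence along it arises from $s$ by
replacing the colors $(b,a)$ by $(b+1,a-1)$ in the downward case, and by
$(b-1,a-1)$ in the upward case. In the downward case $b\geq a$, so in both cases
the new sequence is $\prec s$.

(2) Let $J_+$ and $J'_+$ be the complexes with $Y_+$ in place of $Y_-$. There are
triangles
\[J_+\to B\to J,\qquad J'\to A\otimes\one\to J'_+ .\]
Fix webs $w,w'\colon\emptyset\to s$, and let $r$ be the rank of $\Hom(w',w)$. In
$Jw$ and $J_+w$ we can swing the belt around $w$, keeping the resolved crossing
fixed, until it is a small loop at the rightmost strand. In $J'$ and $J'_+$ we
can shrink it in front of the other strands. Up to twists and curls, a digon is
left on the rightmost strand. By (F3), the values of $\ul J$ and $\ul{J'}$ at
$(w',w)$ each have cohomology in a single degree, free of rank $ar$. The same holds
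for $\ul{J_+}$ and $\ul{J'_+}$ with rank $(N-a)r$. The middle terms have rank $Nr$
in degree zero. So all this cohomology lies in degree zero, and we obtain short
exact sequences of bimodules
\[0\to\ul{J_+}\to A\otimes\ul\one\to\ul J\to0,\qquad
0\to\ul{J'}\to A\otimes\ul\one\to\ul{J'_+}\to0 .\]
In the first we have used $\eta$ to identify the middle term.

The dots on the belt are homotopic to each other through the unresolved crossings.
So (F2) shows that $Q(x)$ annihilates $\ul J$ and that $(p/Q)(x)$ annihilates
$\ul{J'_+}$. The coefficients of $Q$ are decorations on a boundary edge, hence
central. It follows that the span of $1,\dots,x^{a-1}$ over $\ul\one$ maps onto
$\ul J$. By comparing ranks, it maps isomorphically. Likewise the span of
$1,\dots,x^{N-a-1}$ maps isomorphically onto $\ul{J'_+}$, so $\ul{J'}$ projects
isomorphically onto the remaining $a$ coordinates. Under these identifications,
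$\ul c$ is an $a\times a$ block of the matrix of multiplication by $\mu_e$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\subsection{Cabled Kirby diagrams}
Let $X$ be the double of a 2-handlebody with attaching link
$K=K_1\cup\dots\cup K_n$. We may assume that $K$ passes through every dotted circle
in the upward direction only. Indeed, given a 1-handle, add a cancelling pair whose
2-handle runs once upward through both the old and the new 1-handle. Then slide
every downward strand over the new 2-handle.

Let $n_{ij}$ be the number of times $K_j$ passes through the $i$-th dotted circle.
The cokernel of this matrix is $H_1(X)$, and $b_2(X)$ is twice the rank of its
kernel. So the hypotheses of Theorem~\ref{thm:main} give:
\begin{equation}\label{eq:matrix}
\text{the matrix $(n_{ij})$ has a left inverse over $\kk$.}
\end{equation}

Choose a blackboard-framed diagram, and mark a \emph{site} on each $K_j$. Let
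$s=(s_1,\dots,s_n)$ be a tuple of balanced sequences, and replace $K_j$ by the
parallel bunch of strands $s_j$. The bunch $t_i$ through the $i$-th dotted circle
is a concatenation of $n_{ij}$ copies of each $s_j$.

\begin{defn}
For $M\in\Der(s,s)$, let $F_s(M)$ be the complex of $R$-modules obtained by
inserting $M$ at the sites and the projector $P$ in place of each dotted circle.
\end{defn}

The functor $F_s$ is exact and preserves direct sums. If $T$ is a bounded complex,
then $F_s(T)$ and $F_s(\Gamma T)$ are bounded above.

A web or tangle $\tau\colon s\to s'$ can be moved from the sites once around $K$.
It passes crossings by (F3) and projectors by Lemma~\ref{lem:formal}(1). This gives
isomorphisms
\begin{equation}\label{eq:cyclic}
F_{s'}(\tau M)\cong F_s(M\tau).
\end{equation}
They are natural in $M\in\Der(s',s)$, because $M$ is not moved.

\subsection{The game plan}
Our goal is the following.

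\begin{thm}\label{thm:comparison}
For every $s$ and every $T\in\Kb(s,s)$, the map
$F_s(\Gamma T)\to F_s(\Lambda T)$ is a quasi-isomorphism.
\end{thm}

We first show that monodromy series multiply when bunches are placed side by side.
Together with \eqref{eq:matrix}, this forces their polar coefficients to act
locally nilpotently. On the other hand, Proposition~\ref{prop:pole} and induction
give a matrix of polar coefficients that acts invertibly on the cone of the map.
So the cone vanishes.

\subsection{Nilpotence}

\begin{prop}\label{prop:nil}
For $T\in\Kb(s,s)$, the polar coefficients of each $s_j$ act locally nilpotently on
$V=H^*F_s(\Lambda T)$.
\end{prop}

\begin{proof}
The rings $\HH(s_j)$ act on $V$ through $\Lambda T$, and the rings $\HH(t_i)$ act
through the projectors. They generate a commutative ring $O$ of operators. The
locally nilpotent operators form an ideal $\mathfrak n\subset O$. Let $\mu^{(j)}$
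and $\nu^{(i)}$ be the images in $(A\otimes O)[z^{-1}]$ of the monodromy series of
$s_j$ and $t_i$.

Every class in $V$ comes from $H^*F_s(T')$ along a morphism $T'\to\Lambda T$ with
$T'\in\Kb(s,s)$. This morphism factors through a map $\Lambda T'\to\Lambda T$,
which commutes with all our operators. So, when testing an identity or local
nilpotence on a class, we may assume that it is the image $\bar y$ of some
$y\in H^*F_s(T)$. The ring $\HH(t_i)$ already acts on $H^*F_s(T)$, which is bounded
above. Therefore
\begin{equation}\label{eq:nu}
\nu^{(i)}\equiv1\pmod{\mathfrak n}.
\end{equation}

We claim that
\begin{equation}\label{eq:product}
\nu^{(i)}=\prod_j(\mu^{(j)})^{n_{ij}}.
\end{equation}
Let $r=\sum_jn_{ij}$. The claim is trivial for $r=0$, so assume $r\geq1$. At the
$i$-th dotted circle, apply the morphism $\Gamma\eta\colon A\otimes P\to B_zP$ to
$1\otimes y$. We get a class in the diagram with a deformed belt around $t_i$, and
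its image under $\psi$ is $\nu^{(i)}y$.

Split this belt into $r$ belts by Lemma~\ref{lem:slide}(2). Move them backward
along $K$ to the sites, one at a time, starting with the nearest. They pass
crossings by Lemma~\ref{lem:slide}(1). They pass projectors by the isomorphism
$PM\cong MP$, which commutes with $\psi$ because it is natural in $M$. None of
these maps involves a negative power of $z$. We obtain a class
\[y'\in H^*F_s(\mathbf B_zT)\qquad\text{with}\qquad
\psi(y')=\Delta(\nu^{(i)}y),\]
where $\mathbf B_z$ consists of $n_{ij}$ deformed belts at the $j$-th site.

Now map $y'$ to $H^*F_s(\Lambda(\mathbf B_zT))$. The maps $\eta$ for the $r$ belts
and Lemma~\ref{lem:formal}(3) identify this group with $A^{\otimes r}\otimes V[z]$.
Under this identification, $\psi$ is multiplication by the product
$\boldsymbol\mu$ of the monodromy series of the belts, each acting on its own
factor of $A$. Hence $\boldsymbol\mu^{-1}\Delta(\nu^{(i)}\bar y)$ is a polynomial
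in $z$, where the inverse is expanded in powers of $z^{-1}$. Since $\Delta$ is
$A$-linear for each factor, this element equals
\[\Delta\Bigl(\nu^{(i)}\prod_j(\mu^{(j)})^{-n_{ij}}\,\bar y\Bigr).\]
This is a power series in $z^{-1}$ with constant term $\Delta(1\otimes\bar y)$.
Being a polynomial in $z$, it equals its constant term. As $\Delta$ is split
injective, \eqref{eq:product} follows.

Finally, suppose that $\mu^{(j)}_k\equiv0$ modulo $\mathfrak n$ for all $j$ and all
$0<k<m$. The coefficient of $z^{-m}$ in \eqref{eq:product}, together with
\eqref{eq:nu}, gives $\sum_jn_{ij}\mu^{(j)}_m\equiv0$ for all $i$. By
\eqref{eq:matrix} we get $\mu^{(j)}_m\equiv0$, and we conclude by induction on $m$.
\end{proof}

\subsection{Proof of the comparison theorem}
\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $\Theta_s(T)$ be the cohomology of the cone of
$F_s(\Gamma T)\to F_s(\Lambda T)$. It is a cohomological functor of $\ul T$. Polar
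coefficients act locally nilpotently on $H^*F_s(\Gamma T)$ for degree reasons, and
on $H^*F_s(\Lambda T)$ by Proposition~\ref{prop:nil}. So they act locally
nilpotently on $\Theta_s(T)$. By \eqref{eq:cyclic} and Lemma~\ref{lem:formal}(2),
\begin{equation}\label{eq:theta}
\Theta_{s'}(\tau T)\cong\Theta_s(T\tau)
\end{equation}
for every web or tangle $\tau\colon s\to s'$ and every $T\in\Kb(s',s)$.

We show $\Theta_s=0$ by induction over $\prec$, applied to the colors of all $s_j$
together. If every $s_j$ is empty, then $\Gamma$ and $\Lambda$ are the identity.
Otherwise choose a non-empty $s_j$. Braids are invertible, so by \eqref{eq:theta}
we may reorder $s_j$ to satisfy the hypothesis of Proposition~\ref{prop:pole}.

By \eqref{eq:theta} and induction, $\Theta_s$ vanishes on webs that factor through
some $s'\prec s$. Part (1) of Proposition~\ref{prop:pole} then shows that $c$
induces an isomorphism $\Theta_s(JT)\to\Theta_s(J'T)$. By part (2), this is an
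endomorphism of $\Theta_s(T)^{\oplus a}$ whose entries are commuting locally
nilpotent operators. It is therefore both injective and locally nilpotent, and so
$\Theta_s(T)=0$.
\end{proof}

\section{Khovanov--Rozansky homology in doubles}\label{sec:functor}

From now on all strands are $1$-colored. Let $X_1$ be the union of the 0- and
1-handles. We obtain $X^\circ$ from $X_1$ by attaching 2-handles along the $K_j$
and along $0$-framed meridians $m_j$ at the sites, and then one 3-handle for each
1-handle \cite[\S4.6]{GS}. The $i$-th attaching sphere $S_i$ is the belt sphere of
the $i$-th 1-handle, modified as follows. Remove small disks around its
intersections with $K$, run tubes from there backward along $K$ to the sites, and
cap them by parallel cores of the handles on the $m_j$.

A cable of the whole attaching link is specified by a tuple $s$ and a list $l$ of
belts, of either orientation, at each site. We write $L(s,l)$ for this link,
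$B^l\in\Kb(s,s)$ for the belts, and $|l|$ for their number. If some $s_j$ is not
balanced, then by \eqref{eq:matrix} the link is not null-homologous in $X_1$ and
has no fillings. So we assume that $s$ is balanced.

\subsection{From fillings to complexes}
Let $D$ be a diagram of a link $L\subset\partial X_1$. For a tangle
$\delta\colon\emptyset\to t$, the cobordism $\delta\times I$ gives a counit
$\delta\ol\delta\to\one$, which lifts uniquely to $P$. For $f\colon\delta\to\delta'$
the two resulting maps $\delta\ol{\delta'}\to\one$ agree by (F4), and hence so do
their lifts. By Proposition~\ref{prop:handles}(1) we get a map
\[\Phi\colon\Sk(X_1;L)\to H^*(D(P)\otimes_RR').\]
For $L=L(s,l)$ we have $D(P)=F_s(B^l)$.

Lemma~\ref{lem:pass}, applied to the two arcs of a belt, gives a natural
isomorphism $\kappa\colon A\otimes M\to BM$ for split complexes $M$. For
$M=\delta\ol\delta$ it is induced by the isotopy that swings a small circle around
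$\delta$.

\begin{lem}\label{lem:Phi}
The map $\Phi$ intertwines:
\begin{enumerate}
\item cobordisms away from the dotted circles with their usual chain maps;
\item pushing a tangle $\tau$ through a 1-handle with the isomorphism
$P\tau\cong\tau P$;
\item the birth of a belt around $t_i$, by a disk in the $i$-th belt sphere that
misses $L$ and is decorated by $\alpha$, with
$\kappa(\alpha\otimes-)\colon P\to BP$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For the others, let the filling meet the cocore in $\delta$. In
(2), both sides are computed by morphisms $\delta\ol\delta\tau\to\tau P$ which lift
the counit $\delta\ol\delta\tau\to\tau$. These agree by
Lemma~\ref{lem:formal}(1). In (3), cutting along the cocore turns the disk into one
that swings around $\delta$. It therefore induces $\kappa$ on $\delta\ol\delta$,
and $\kappa$ commutes with $\delta\ol\delta\to P$.
\end{proof}

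\subsection{The evaluation map}
If a split web $w'\ol w$ is inserted at the sites, the cables are cut open. We can
remove the belts by $\kappa^{-1}$, and then retract $w'$ along $K$ until it meets
$\ol w$. Crossings are passed by Lemma~\ref{lem:pass}, and projectors by
Lemma~\ref{lem:formal}(1). What remains is the planar closure $\Cl(w'\ol w)$. All
steps are natural, so for split complexes $M$ we get natural isomorphisms
\begin{equation}\label{eq:retract}
F_s(B^lM)\cong A^{\otimes|l|}\otimes\Cl(M).
\end{equation}
Take $M=P$, and note that $B^lP\cong\Gamma B^l$. Apply $\varepsilon$ to each factor
$A$, map $\Cl(P)$ to $\Cl(\one)$, and cap off the resulting circles. This defines a
morphism
\[\lambda_{s,l}\colon F_s(\Gamma B^l)\to R\]
in the derived category of $R$.

\begin{defn}
Using Theorem~\ref{thm:comparison}, let $\varphi_{s,l}$ be the composite
\[F_s(B^l)\to F_s(\Lambda B^l)\xleftarrow{\;\cong\;}F_s(\Gamma B^l)
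\xrightarrow{\lambda_{s,l}}R .\]
\end{defn}

The source is a bounded above complex of free modules. So $\varphi_{s,l}$ is a
chain map, well defined up to homotopy, and it can be tensored with $R'$. Its
$q$-degree is that of capping every component of $L(s,l)$ by a disk.

We need a topological description of $\lambda_{s,l}$. For a tuple of tangles
$\delta\colon\emptyset\to s$, let $L_\delta\subset\partial X_1$ be the link with
$B^l\delta\ol\delta$ inserted at the sites. Let
$C_\delta\subset\partial X_1\times I$ be the following cobordism from $L_\delta$ to
the empty link. It caps the belts by disks passing below $\delta$, retracts
$\delta$ along $K$, and caps $\ol\delta\delta$ by $\delta\times I$. The link
$L_\delta$ is isotopic into a ball. Call a filling of $(X_1,L_\delta)$
\emph{local} if it consists of a filling of a 4-ball followed by the trace of this
isotopy, run backward.

Let $[G]\in H^*F_s(B^lP)$ be the image of $\Phi(G)$ under $\delta\ol\delta\to P$.
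By Lemmas~\ref{lem:pass} and \ref{lem:Phi},
\begin{equation}\label{eq:lambda}
\lambda_{s,l}[G]=\Phi(G\cup C_\delta)\in R
\end{equation}
for every filling $G$ of $(X_1,L_\delta)$.

\begin{lem}\label{lem:test}
A morphism $F_s(\Gamma B^l)\to R$ in the derived category is zero if it vanishes on
the classes $[G]$ of all local fillings, for all $\delta$.
\end{lem}

\begin{proof}
By \eqref{eq:retract}, the source is equivalent to a complex in degrees $\leq0$. So
the morphism is determined by its effect on $H^0$. Since $R$ is a domain, this can
be tested over $\K$. The group $H^0$ is spanned by classes coming from the maps
$w\ol w\to P$. By Lemma~\ref{lem:pass}(1), these factor over $\K$ through sums of
maps $\delta'\ol\delta\to P$. By adjunction and uniqueness of lifts, each of those
factors through our map $\delta\ol\delta\to P$. Finally, Lemma~\ref{lem:Phi} shows
that every class in $H^*F_s(B^l\delta\ol\delta)$ is $\Phi$ of a sum of local
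fillings, since this is true for a link in a ball.
\end{proof}

\subsection{Sweeping over the handles}
Each relation in parts (2) and (3) of Proposition~\ref{prop:handles} says that a
certain cobordism $\Sigma\subset\partial X_1\times I$ from $L(s,l)$ to $L(s',l')$
acts as a scalar $c_\Sigma$, which is $1$ or $\varepsilon(\alpha)$. By
Lemma~\ref{lem:Phi}, the map $\Phi$ intertwines $\Sigma$ with a morphism
$f_\Sigma\colon F_s(B^l)\to F_{s'}(B^{l'})$. There are three types.

\begin{enumerate}
\item[(i)] \emph{A braid or annulus along $m_j$.} Here $f_\Sigma$ is induced by a
morphism $B^l\to B^{l'}$.
\item[(ii)] \emph{A braid or annulus along $K_j$.} We may take $\Sigma=K_j\times\tau$,
where $\tau\colon s\to s'$ is a crossing or a decorated cup. Then $f_\Sigma$ is
\[F_s(B^l)\to F_s(\ol\tau\tau B^l)\cong F_{s'}(\tau B^l\ol\tau)
\cong F_{s'}(B^l\tau\ol\tau)\to F_{s'}(B^l),\]
where the first isomorphism is \eqref{eq:cyclic}.
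\item[(iii)] \emph{The sphere $S_i$.} Here $\Sigma$ is $S_i$ without its caps. As a
movie, it creates a belt as in Lemma~\ref{lem:Phi}(3), splits it by saddles, and
moves the pieces to the sites.
\end{enumerate}
Type (iii) is the new sweep-around move. It records a sheet of the surface crossing
the cocore of a 3-handle.

\begin{prop}\label{prop:sweep}
In each case $\varphi_{s',l'}\circ f_\Sigma$ is homotopic to
$c_\Sigma\varphi_{s,l}$.
\end{prop}

\begin{proof}
Each step of $f_\Sigma$ is either induced by a morphism of bounded complexes at the
sites, or is natural in the complex inserted there. By Lemma~\ref{lem:formal}(2) we
get a commutative diagram
\[
\begin{tikzcd}
F_s(\Gamma B^l)\arrow[r]\arrow[d,"f^\Gamma_\Sigma"]&
F_s(B^l)\arrow[r]\arrow[d,"f_\Sigma"]&
F_s(\Lambda B^l)\arrow[d]\\
F_{s'}(\Gamma B^{l'})\arrow[r]&F_{s'}(B^{l'})\arrow[r]&F_{s'}(\Lambda B^{l'}).
\end{tikzcd}
\]
So it suffices to prove $\lambda_{s',l'}f^\Gamma_\Sigma=c_\Sigma\lambda_{s,l}$. By
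Lemma~\ref{lem:test}, we may test this on $[G]$ for a local filling $G$ of
$L_\delta$.

Put $\delta'=\tau\delta$ in case (ii), and $\delta'=\delta$ otherwise. Let
$\Sigma_\delta$ be the cobordism from $L_\delta$ to $L_{\delta'}$ given by the same
movie as $\Sigma$, omitting the last step in case (ii). Naturality and uniqueness
of lifts give $f^\Gamma_\Sigma[G]=[G\cup\Sigma_\delta]$. By \eqref{eq:lambda}, we
must compare the closed fillings $G\cup\Sigma_\delta\cup C_{\delta'}$ and
$G\cup C_\delta$.

In case (i), the disks capping the belts are parallel cores of a 2-handle embedded
in $\partial X_1\times I$. Inside this handle a braid can be undone by an isotopy,
and an annulus closes up to a small sphere decorated by $\alpha$.

In case (ii), perform the retraction first. Then $\Sigma_\delta$ creates
$\ol\tau\tau$ in the middle of $\ol\delta\delta$, and $C_{\delta'}$ removes it
again. For a crossing the result is isotopic to $G\cup C_\delta$. For a cup there
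is an additional small sphere decorated by $\alpha$.

In case (iii), cap the old belts first. The surface added by $\Sigma_\delta$ and
the disks capping the new belts form a sphere disjoint from the link. It is the
belt sphere of the $i$-th 1-handle, with fingers pushed along the cables and around
$\delta$. Retracting $\delta$ along $K$ pulls these fingers back. Since $G$ is
local, the filling becomes the union of $G\cup C_\delta$, now contained in a small
4-ball, and a pushed-in copy of the belt sphere decorated by $\alpha$. This sphere
bounds a cocore that misses the 4-ball, so it can be shrunk to a small sphere.

A small sphere decorated by $\alpha$ evaluates to $\varepsilon(\alpha)$, which
completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}
Fix a small 3-ball $\beta\subset\partial X_1$ away from all attaching regions, so
that $\beta\subset\partial X^\circ$. For a link $L\subset\beta$, the complex of
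$L\cup L(s,l)$ is the tensor product of the complex of $L$ with $F_s(B^l)$. By
Propositions~\ref{prop:handles} and \ref{prop:sweep}, the maps
$(\mathrm{id}\otimes\varphi_{s,l})\circ\Phi$ assemble to a map
\[\varphi\colon\Sk(X^\circ;L)\to\KhR(L).\]
It is defined for every $R'$, commutes with change of coefficients, and preserves
bidegrees.

The map $\varphi$ commutes with attaching lasagna fillings of $\beta\times I$,
since these act on the first tensor factor only. Every filling of $S^3\times I$
between links in $\beta$ can be isotoped into $\beta\times I$. So we can define
$\varphi$ for any link in $S^3$ by isotoping it into $\beta$. The result does not
depend on the isotopy and commutes with attaching all fillings of $S^3\times I$.
Since $\varphi$ sends the empty filling to $1$, it is the usual evaluation on
fillings contained in a collar.

\begin{proof}[Proof of Theorem~\ref{thm:skein}]
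Make a filling of $M\#X$ transverse to the connected sum sphere. Replace the part
$G$ that lies in $X^\circ$ by an input ball labeled $\varphi(G)$. An isotopy can be
decomposed into isotopies on the two sides and moves that push a filling of
$S^3\times I$ across the sphere. The skein relation can be applied in a fixed ball
in $M$. So we get a well-defined map $\Sk(M\#X;L)\to\Sk(M;L)$. It fixes fillings
that miss $X^\circ$, and it commutes with gluing along $\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fill the incoming boundary of $W$ with an input ball labeled $y\in\KhR(L_0)$. This
turns $\Sigma$ into a filling $y\cup\Sigma$ of $X^\circ$. Define
$\KhR(\Sigma)(y)=\varphi(y\cup\Sigma)$. Properties (1)--(3) follow from the
properties of $\varphi$ above.

For (4), fix an idempotent $\mathsf e$ as in (F5). The corresponding line in the
homology of a knot is spanned by a connected surface decorated by $\mathsf e$; for
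a non-zero framing, we let this surface start at a framed unknot in an input ball.
So we must show that $\varphi(G)\neq0$ for a connected filling $G$ of $X^\circ$ of
this kind. Represent $G$ by a filling of $X_1$ with boundary $L_1\cup L(s,l)$,
decorated by $\mathsf e$ on every component.

If $\delta$ is a union of arcs, the counit $\delta\ol\delta\to\one$ is split
surjective on the summand where every strand carries $\mathsf e$. That summand of
$\one$ is thus a split complex, and $P\to\one$ is an isomorphism on it. Now pass to
the summand where every edge of the diagram carries $\mathsf e$. There the maps
from $F_s(B^lP)$ to $F_s(B^l)$, and on to the complex of $L(s,l)$ as a link in
$S^3$, are quasi-isomorphisms. By (F5) their cohomology is a line. The class
$\Phi(G)$ is non-zero by (F5), because its image in $S^3$ is given by a decorated
surface in $B^4$. Finally $\lambda_{s,l}$ is non-zero on this line: by
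\eqref{eq:lambda} it sends the decorated reverse of $C_\delta$ to the value of a
closed surface in a 4-ball decorated by $\mathsf e$.
\end{proof}

\subsection{Genus bounds and sharpness}
Take $R'=\C[h]$ and $p=T^N-h^N$. For a $0$-framed knot $K$, the homology modulo
torsion is a free module of rank $N$. Its graded rank is that of the unknot,
shifted by $\pm s_N(K)$, with a sign that depends only on conventions \cite{Lo2}.
Changing the framing by $f$ adds a shift by $\pm(N-1)f$ \cite[\S2.3]{MWW}. Suppose
that a homogeneous map between two such modules is invertible at $h=1$. Its
determinant is then a non-zero multiple of a non-negative power of $h$. So the
shift of the target exceeds that of the source by at most the $q$-degree of the
map.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Since $b_2(X)=0$, the $0$-framings extend over the surface. By
Theorem~\ref{thm:main}, the surface induces a map of $q$-degree $2(N-1)g$ that is
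invertible at $h=1$. This gives one inequality. For the other, run the cobordism
backward and note that $X$ with the opposite orientation is also a double.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
If $b_2(X)>0$, some 2-cycle of the handlebody runs over a 2-handle with
multiplicity $r>0$. The double of the cocore of this handle is a sphere $S$ of
square zero. Represent the cycle by a connected surface $\Sigma$, and add tubes so
that it meets $S$ in exactly $r$ points. Let $g$ be its genus.

Add $k$ parallel copies of $\pm S$ and resolve the intersections. The result is a
connected surface of genus $g+k(r-1)$ and square $\Sigma^2\pm2kr$. Tube it to the
product cobordism on the unknot. This gives a framed cobordism in $W$ between two
unknots whose framings differ by $\Sigma^2\pm2kr$. For one choice of sign,
properties (3) and (4) would imply
\[2kr-|\Sigma^2|\leq2g+2k(r-1)\]
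for all $k$, which fails for large $k$.
\end{proof}

\end{document}
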